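# A short proof of the Fonseca–Zinn-Justin theorems on the O(1) loop model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fonseca and Zinn-Justin proved a polynomiality theorem, a sum rule and two plane partition formulas for the polynomial solution of the quantum Knizhnik–Zamolodchikov (qKZ) equation. We prove all of them, for general loop weight, directly from the exchange equation. The main tool is a small commutative ring attached to each matching. It replaces the theory of wheel polynomials and the change of basis used in the known proof.

## 1. Statements and previous work

Let $\mathcal M_n$ be the set of noncrossing perfect matchings of $1,\dots,2n$, drawn as arcs in the upper half-plane. A matching $\pi$ is determined by its *openers* (left endpoints) $a_1<\dots<a_n$. The increasing sequences that occur are those with $1\le a_i\le 2i-1$.

Let $Y(\pi)$ be the Young diagram with row lengths $a_i-i$, let $|\pi|$ be its size, and let $o(\pi)$ be the number of even openers. Write $(\pi)_p$ for $\pi$ surrounded by $p$ nested arcs, $()_n$ for $n$ nested arcs, and $()^r$ for $r$ arcs side by side.

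Let $q\ne0,\pm1$ and $\tau=-q-q^{-1}$. If $\pi$ contains the arc $\{i,i+1\}$, put $e_i\pi=\tau\pi$. Otherwise $e_i$ replaces the arcs $\{i,j\},\{i+1,k\}$ by $\{i,i+1\},\{j,k\}$. Let $S_i$ exchange the $i$th and $(i+1)$st variables. The minimal polynomial qKZ solution $\Psi=\sum_\pi\Psi_\pi(z_1,\dots,z_{2n})\,\pi$ is characterized by

$$(qz_i-q^{-1}z_{i+1})\,S_i\Psi=(qz_{i+1}-q^{-1}z_i)\,\Psi+(z_{i+1}-z_i)\,e_i\Psi\qquad(1\le i<2n),\tag{1}$$

$$\Psi_{()_n}=\prod_{1\le i<j\le n}\frac{qz_i-q^{-1}z_j}{q-q^{-1}}\prod_{n<i<j\le 2n}\frac{qz_i-q^{-1}z_j}{q-q^{-1}}.\tag{2}$$

For generic $q$, equation (2) just normalizes a solution of degree $n(n-1)$. Indeed, by (1) the ratio of the two sides of (2) is symmetric in each half of the variables. It therefore has no poles, and it has degree zero.

Put $\psi_\pi=\Psi_\pi(1,\dots,1)$. At $\tau=1$, the vector $\psi$ is the ground state of the O(1) loop model. See [4, 5, 14] for this background. **We use no property of $\Psi$ other than (1) and (2).** Below, $p\ge0$, $r\ge1$ and $n=p+r$.

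**Theorem 1.** Let $\pi\in\mathcal M_r$ and $d=|\pi|$. Then $d!\,\psi_{(\pi)_p}$ is a polynomial in $n$ and $\tau$ with integer coefficients, of degree $d$ in each variable. Its coefficient of $n^d$ is $\tau^d\dim Y(\pi)$.

**Theorem 2.** $\displaystyle\sum_{\pi\in\mathcal M_r}\tau^{o(\pi)}\psi_{(\pi)_p}=\psi_{(()^r)_{p+1}}.$

For $0\le s\le p$, let $\mathcal M(p,r,s)$ consist of the matchings $(\sigma)_{p-s}$, where $\sigma\in\mathcal M_{s+r}$ begins with at least $s$ openers. In terms of openers, this subset of $\mathcal M_n$ is defined by

$$a_j=j\quad(j\le p),\qquad a_{p+i}\le p+s+2i-1\quad(1\le i\le r).\tag{3}$$

**Theorem 3.**
$$\sum_{\rho\in\mathcal M(p,r,s)}\psi_\rho=\sum_{1\le L_1<\dots<L_r}\ \det_{1\le i,j\le r}\left[\tau^{\,s+2i-1-L_j}\binom{p+i-1}{s+2i-1-L_j}\right].\tag{4}$$

The $(i,j)$ entry counts paths with steps right and down from $(k,2k)$, where $k=p+i-1$, to the point of height $2p-s-1+L_j$ on the diagonal $y=x$. Each down step has weight $\tau$. By the Lindström–Gessel–Viennot lemma [9], the right side of (4) counts nonintersecting families of paths from $(k,2k)$, $p\le k<n$, to the diagonal at heights at least $2p-s$.

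The two extreme cases are the partial sums of Fonseca and Zinn-Justin [7].

* For $s=0$, (4) reads $\sum_\pi\psi_{(\pi)_p}=\mathcal F_{p,r}$. This counts families indexed by $0\le k<n$ whose first $p+1$ paths are horizontal.
* For $s=p$, (4) reads $\sum_\alpha\psi_{(_p\alpha}=\mathcal G_{p,r}$, summed over all matchings that begin with $p$ openers. This counts families whose first $p$ paths are vertical, those paths being unweighted.

Under the standard path encoding [5, §2.1], these families are the two classes of punctured totally symmetric self-complementary plane partitions of [7].

One correction is needed. Section 4.5 of the arXiv version of [7] equates $\mathcal F_{p,r}$ with the *weighted* sum of Theorem 2. This is right at $\tau=1$ but not in general: $\mathcal F_{p,2}=1+(p+1)\tau$, while the weighted sum is $(p+2)\tau$. Theorem 3 is the corrected statement, and §7 gives a path formula for the weighted sum.

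### Previous proofs

Theorems 1 and 2 and the cases $s=0,p$ of Theorem 3 are due to [7]. They address conjectures of Zuber [18] and of Mitra, Nienhuis, de Gier and Batchelor [13]. The proof in [7] requires:

1. the wheel condition, and the theorem that wheel polynomials are determined by their values at a Catalan number of special points [6, 14];
2. a proof that certain contour integrals are polynomials satisfying the wheel condition [5];
3. recursive evaluation of $\Psi$ and of the integrals at those points, giving a Chebyshev change of basis, with a separate degree estimate;
4. a guessed expansion of $\sum_\alpha\Psi_{(_p\alpha}$, checked at those points by another induction;
5. two antisymmetrization identities, from [6, Appendix D] and [7, Appendix B], the second following Zeilberger [17].

The later treatments by Romik [16] and Aigner [1] also use wheel polynomials. At $\tau=1$, Theorem 1 alternatively follows from [3] together with the Cantini–Sportiello theorem [2].

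### What is new

The face ring of §2 and its use here are, to my knowledge, new. They remove steps 1–4. The Temperley–Lieb action becomes a three-term recurrence, and the required sums become products of linear forms. Step 5 reduces to one residue sum, which also proves the Littlewood identity that [7] quotes. Both partial sums come from one calculation, which gives the intermediate cases $0<s<p$ as well.

The integral in §3, and Proposition 6 in a different form, are due to Di Francesco and Zinn-Justin [5]. Checking exchange relations under an integral sign is familiar in the spin basis; see [15]. The residue sum in Lemma 7 is Milne's identity [12], and the induction around it follows [17]. All of these are proved below. Apart from the Lindström–Gessel–Viennot lemma, the only result quoted for Theorems 1–3 is Frobenius's formula for $\dim Y$.

## 2. The face ring

The arcs of $\pi\in\mathcal M_n$ cut the upper half-plane into $n+1$ faces. Let $A_\pi$ be the graded commutative $\mathbb Z[\tau]$-algebra with one generator of degree 1 for each face, and with these relations:

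* the unbounded face is $0$;
* $Q(x,y):=x^2+\tau xy+y^2=0$ whenever $x$ and $y$ are the two sides of an arc.

For $0\le k\le2n$, let $x_k$ be the face above the gap between $k$ and $k+1$. Any polynomial in the symbols $x_0,\dots,x_{2n}$ can then be evaluated in any $A_\pi$.

The bounded faces are $x_{a_1},\dots,x_{a_n}$. Each $x_k$ is either $0$ or equal to $x_a$ for an opener $a\le k$. The relation of the arc with opener $a$ is

$$x_a^2=-\tau x_{a-1}x_a-x_{a-1}^2.\tag{5}$$

Thus $A_\pi$ is built by adjoining $x_{a_1},\dots,x_{a_n}$ in turn, each as a root of a monic quadratic. Their squarefree monomials form a basis. In particular, the part of degree $n$ is free on $\omega_\pi=x_{a_1}\cdots x_{a_n}$. For a homogeneous polynomial $f$ of degree $n$, define $\langle f,\pi\rangle\in\mathbb Z[\tau]$ by

$$f=\langle f,\pi\rangle\,\omega_\pi\quad\text{in }A_\pi,$$

and extend linearly in $\pi$.

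**Lemma 4.** Let $\pi$ have openers $a_1<\dots<a_n$.

(a) A monomial in $x_0,\dots,x_k$ vanishes in $A_\pi$ if its degree exceeds the number of openers that are at most $k$.

(b) For $k_1\le\dots\le k_n$, the polynomial $\langle x_{k_1}\cdots x_{k_n},\pi\rangle$ is zero unless $a_j\le k_j$ for all $j$. Its degree in $\tau$ is at most $\sum_j(k_j-a_j)$.

(c) $\big\langle\prod_j(\alpha_jx_{a_j}+\beta_jx_{a_j-1}),\pi\big\rangle=\prod_j\alpha_j$ for any scalars $\alpha_j,\beta_j$.

*Proof.* Reduce a monomial to the basis by repeatedly replacing $x_k$ by $0$ or by $x_a$ with $a\le k$ an opener, and applying (5). These steps preserve the degree and never raise the largest index. This gives (a). Applying (a) to $x_{k_1}\cdots x_{k_j}$ gives the first part of (b). No step increases the sum of the indices plus the exponent of $\tau$, which gives the second part. For (c), multiply from left to right and use $x_{a_1}\cdots x_{a_{j-1}}\cdot x_{a_j-1}=0$, which holds by (a). ∎

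**Lemma 5.** Let $1\le i<2n$ and $h_i=x_{i-1}+\tau x_i+x_{i+1}$. If $m$ is a monomial of degree $n-1$ in which the symbol $x_i$ does not occur, then

$$\langle x_im,e_i\pi\rangle=\langle h_im,\pi\rangle.$$

*Proof.* Suppose that a matching $\sigma$ contains the arc $\{i,i+1\}$. Delete this arc, keeping all labels, to get $\hat\sigma$. Then $A_\sigma=A_{\hat\sigma}\oplus x_iA_{\hat\sigma}$. The elements $m$ and $x_{i\pm1}$ lie in $A_{\hat\sigma}$, which vanishes in degree $n$. Hence

$$\langle x_{i\pm1}m,\sigma\rangle=0,\qquad\langle x_im,\sigma\rangle=\langle m,\hat\sigma\rangle.$$

This proves the lemma when $\pi$ contains $\{i,i+1\}$.

Otherwise put $\sigma=e_i\pi$. Then $\hat\sigma$ arises from $\pi$ by joining the arcs at $i$ and $i+1$ into one. This merges the faces $x_{i-1}$ and $x_{i+1}$, so $A_{\hat\sigma}=A_\pi/(x_{i-1}-x_{i+1})$. In $A_\pi$ we have

$$(x_{i-1}-x_{i+1})\,h_i=Q(x_{i-1},x_i)-Q(x_i,x_{i+1})=0.$$

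So multiplication by $h_i$ is a well-defined map $A_{\hat\sigma}\to A_\pi$. Since $m=\langle m,\hat\sigma\rangle\omega_{\hat\sigma}$ in $A_{\hat\sigma}$, it suffices to show that this map sends $\omega_{\hat\sigma}$ to $\omega_\pi$.

Let $P$ be the product of the faces just below the other $n-2$ arcs. Let $y$ be the outermost of $x_{i-1},x_i,x_{i+1}$. Then $y=x_{a-1}$, where $a$ is the first opener of the two arcs, so $Py=0$ by Lemma 4(a).

* If the two arcs lie side by side, then $y=x_i$, $\omega_{\hat\sigma}=Px_{i-1}$ and $\omega_\pi=Px_{i-1}x_{i+1}$. Here $h_ix_{i-1}=x_{i-1}x_{i+1}-y^2$.
* If they are nested, write $\{x_{i-1},x_{i+1}\}=\{y,y'\}$. Then $\omega_{\hat\sigma}=Px_i$ and $\omega_\pi=Px_iy'$. Here $h_ix_i\equiv x_iy'$ modulo $y$, because $x_i^2=-y(\tau x_i+y)$.

In both cases $h_i\omega_{\hat\sigma}=\omega_\pi$. ∎

## 3. The coefficient formula

Put

$$b(x,y)=1+\tau y+xy,\qquad\Delta(u)=\prod_{i<j}(u_j-u_i),\qquad G_n=\prod_{1\le i<j\le n}(u_j-u_i)\,b(u_i,u_j).$$

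Write $[u^{k-1}]$ for the coefficient of $\prod_ju_j^{k_j-1}$.

**Proposition 6.** For $0\le k_1\le\dots\le k_n\le2n$,

$$\sum_{\pi\in\mathcal M_n}\langle x_{k_1}\cdots x_{k_n},\pi\rangle\,\psi_\pi=[u^{k-1}]\,G_n.$$

*Proof.* Substitute $z_j=(1-q^{-1}v_j)/(1-qv_j)$. Then

$$z_j-z_i=c_{ij}(v_j-v_i),\qquad qz_i-q^{-1}z_j=c_{ij}\,b(v_i,v_j),\qquad c_{ij}=\frac{q-q^{-1}}{(1-qv_i)(1-qv_j)}.$$

Set $F=\Psi\prod_j(1-qv_j)^{n-1}\big/\prod_{i<j}b(v_i,v_j)$, so that $F(0)=\psi$. Equations (1) and (2) become

$$e_iF=D_iF,\qquad F_{()_n}=\prod_{i\le n<j}\frac1{b(v_i,v_j)},\qquad\text{where }D_i=\frac{b(v_{i+1},v_i)}{v_{i+1}-v_i}(S_i-1).$$

For small $v$, let $g_k(u)=\prod_{j\le k}(u-v_j)^{-1}\prod_{j>k}b(u,v_j)^{-1}$. To each monomial $M=x_{k_1}\cdots x_{k_n}$, written with weakly increasing indices, attach two functions of $v$:

$$J(M)=\sum_\pi\langle M,\pi\rangle F_\pi,\qquad I(M)=\oint\!\cdots\!\oint G_n\prod_{l=1}^ng_{k_l}(u_l)\frac{du_l}{2\pi\mathrm i}.$$

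The contours are unit circles. They enclose the $v_j$ and no zero of any $b(u,v_j)$. At $v=0$ we have $g_k=u^{-k}$, so it suffices to prove $I=J$.

*A common recurrence.* If $x_i$ does not occur in $m$, then both $X=J$ and $X=I$ satisfy

$$X(x_{i+1}m)=(D_i-\tau)X(x_im)-X(x_{i-1}m).\tag{6}$$

For $J$, this is Lemma 5 combined with $e_iF=D_iF$.

For $I$, note that $g_k$ is $S_i$-invariant when $k\ne i$, and that changing the single index $i$ to $i\pm1$ keeps the indices weakly increasing. So we only need $D_ig_i=g_{i-1}+\tau g_i+g_{i+1}$. Write $v=v_i$ and $w=v_{i+1}$. Up to a common $S_i$-invariant factor,

$$g_{i-1}=(u-v)(u-w),\qquad g_i=(u-w)\,b(u,v),\qquad g_{i+1}=b(u,v)\,b(u,w).$$

Then $D_ig_i=b(w,v)b(u,u)$ and $\tau g_i+g_{i+1}=b(u,v)b(w,u)$. Their difference is $(u-v)(u-w)$, as required.

*Induction on $\sum_lk_l$.* We may assume the $v_j$ distinct. Suppose first that $M=x_1\cdots x_n$, and integrate $u_1,u_2,\dots$ in order. The factors $u_l-u_j$ of $G_n$ cancel the poles $v_j$ with $j<l$, so the only residue is at $u_l=v_l$. This gives $I(M)=\prod_{i\le n<j}b(v_i,v_j)^{-1}$, which equals $J(M)$ by Lemma 4(b).

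For any other $M$, let $l$ be the first index with $k_l\ne l$. If $k_l<l$, the same integration leaves no pole in $u_l$, so $I(M)=0$. Also $J(M)=0$ by Lemma 4(b). If $k_l>l$, put $i=k_l-1$. Then $x_i$ does not occur in $M=x_{i+1}m$, and (6) reduces the claim to two monomials of smaller index sum. ∎

We have $G_n(0,u_2,\dots,u_n)=G_{n-1}(u_2,\dots,u_n)\prod_{j\ge2}u_j(1+\tau u_j)$. Applying this $p$ times gives, for $0\le k_1\le\dots\le k_r\le p+2r$,

$$\sum_{\rho\in\mathcal M_n}\langle x_1\cdots x_p\,x_{p+k_1}\cdots x_{p+k_r},\rho\rangle\,\psi_\rho=[u^{k-1}]\;G_r\prod_{i=1}^r(1+\tau u_i)^p.\tag{7}$$

## 4. Proof of Theorem 1

In (7), take $k$ to be the opener sequence of $\pi$. By Lemma 4(b) and (3), only matchings $\rho=(\sigma)_p$ contribute. In $A_\rho$, the product $x_1\cdots x_p$ annihilates the face $x_p$ surrounding $\sigma$. That face may therefore be treated as zero, and the bracket in (7) equals $C_\sigma=\langle x_{k_1}\cdots x_{k_r},\sigma\rangle$, independently of $p$.

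Clearly $C_\pi=1$. By Lemma 4(b), any other nonzero $C_\sigma$ has $|\sigma|<d$ and $\deg_\tau C_\sigma\le d-|\sigma|$. With $E=\prod_i(1+\tau u_i)-1$, equation (7) becomes

$$\psi_{(\pi)_p}+\sum_{|\sigma|<d}C_\sigma\,\psi_{(\sigma)_p}=\sum_{j\ge0}\binom pj\,[u^{k-1}]\,E^jG_r.$$

The monomial $u^{k-1}$ has degree $d+\deg\Delta$. In each term of $E$ and of $b$, the degree in $\tau$ is at most the degree in $u$. So $[u^{k-1}]E^jG_r$ lies in $\mathbb Z[\tau]$ and has degree at most $d$. Since $E$ has no constant term, this coefficient vanishes for $j>d$. For $j=d$ it equals

$$\tau^d\,[u^{k-1}]\,(u_1+\dots+u_r)^d\Delta(u)=\tau^d\dim Y(\pi),$$

by Frobenius's formula [8, §4.1].

Induction on $d$ now gives $\psi_{(\pi)_p}=\sum_{j=0}^dc_j(\tau)\binom pj$, where each $c_j\in\mathbb Z[\tau]$ has degree at most $d$ and $c_d=\tau^d\dim Y(\pi)$. Multiply by $d!$ and put $p=n-r$. ∎

## 5. The partial sums and Theorem 2

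Fix $0\le s\le p$. Let $K=\{k:1\le k\le s+2r,\ k\not\equiv s\bmod2\}$, and set

$$f=x_1\cdots x_p\sum_{k_1<\dots<k_r\text{ in }K}\ \prod_{i=1}^r(x_{p+k_i}+t\,x_{p+k_i-1}).$$

Since $k_i\le s+2i-1$, Lemma 4(b) and (3) give $\langle f,\rho\rangle=0$ unless $\rho\in\mathcal M(p,r,s)$.

Let $\rho$ belong to this set. The factor indexed by $k$ is a combination of the two sides of the arc at the point $p+k$. If that arc opens at one of $1,\dots,p$, then $x_1\cdots x_p$ annihilates the factor, by Lemma 4(a). Each of the other $r$ arcs joins two points of opposite parity in $\{p+1,\dots,p+s+2r\}$, so it has exactly one endpoint in $p+K$.

Hence only one term of $f$ survives, and that term has one linear factor for each arc. Lemma 4(c) gives $\langle f,\rho\rangle=t^{\varepsilon(\rho)}$, where $\varepsilon(\rho)$ counts the openers greater than $p$ that are not in $p+K$. By (7),

$$Z_{p,s}(t):=\sum_{\rho\in\mathcal M(p,r,s)}t^{\varepsilon(\rho)}\psi_\rho=\sum_{k_1<\dots<k_r\text{ in }K}[u^{k-1}]\;G_r\prod_{i=1}^r(1+tu_i)(1+\tau u_i)^p.\tag{8}$$

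For $s=0$ we have $\varepsilon((\pi)_p)=o(\pi)$, and the right side of (8) shows that $Z_{p,0}(\tau)=Z_{p+1,0}(0)$. The only $\pi\in\mathcal M_r$ with $o(\pi)=0$ is $()^r$. This proves Theorem 2. ∎

## 6. Proof of Theorem 3

Let $\operatorname{Alt}$ denote the signed sum over all permutations of the indices $1,\dots,r$, acting on all variables simultaneously. Define

$$B(\theta,\eta)=\prod_{i<j}(\eta_j-\theta_i\eta_i)\prod_{i=1}^r\frac{1-\theta_i}{1-\theta_1\cdots\theta_i}.$$

**Lemma 7.** $\operatorname{Alt}B(\theta,\eta)=\Delta(\eta)$.

*Proof.* The case $r=1$ is trivial. Group the permutations by the index $j$ placed last. By induction,

$$\frac{\operatorname{Alt}B}{\Delta(\eta)}=\frac1{1-\theta_1\cdots\theta_r}\sum_j(1-\theta_j)\prod_{i\ne j}\frac{\eta_j-\theta_i\eta_i}{\eta_j-\eta_i}.$$

The summands are the residues of $z^{-1}\prod_i(z-\theta_i\eta_i)/(z-\eta_i)$ at the points $\eta_j$. The residue at $0$ is $\theta_1\cdots\theta_r$, and all finite residues add up to $1$. ∎

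We apply the lemma twice. All fractions are expanded as Laurent series at $u=0$, using

$$\prod_i(1-\theta_1\cdots\theta_i)^{-1}=\sum_{\mu_1\ge\dots\ge\mu_r\ge0}\theta^\mu.\tag{9}$$

**First take $\theta_i=u_i$ and $\eta_i=1+u_i^{-1}$.** Then $\eta_j-\theta_i\eta_i=(1-u_iu_j)/u_j$, so

$$B=\prod_i(1-u_i)\prod_{i<j}(1-u_iu_j)\sum_\mu\prod_iu_i^{\mu_i+1-i}.$$

Multiply the identity of Lemma 7 by $\prod_iu_i^{r-1}$ and reverse the columns of the resulting determinants. This gives Littlewood's identity

$$\Lambda:=\frac{\Delta(u)}{\prod_i(1-u_i)\prod_{i<j}(1-u_iu_j)}=\sum_{1\le L_1<\dots<L_r}\det\big(u_i^{L_j-1}\big).\tag{10}$$

**Next take $\theta_i=u_i^2$ and $\eta_i=1+\tau u_i^{-1}+u_i^{-2}$.** Then

$$\eta_j-\theta_i\eta_i=(1-u_iu_j)\,b(u_i,u_j)/u_j^2.\tag{11}$$

In (8), set $t=1$ and write $k_i=s+2i-1-2\mu_i$. We may sum over all $\mu_1\ge\dots\ge\mu_r\ge0$, because terms with $k_1\le0$ vanish. Put $W=\prod_iu_i^{-s}(1+\tau u_i)^p$, and let $\operatorname{CT}$ denote the constant term. By (9) and (11),

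$$Z_{p,s}(1)=\operatorname{CT}\left[W\,G_r\prod_i\frac{1+u_i}{u_i^{2i-2}(1-u_1^2\cdots u_i^2)}\right]=\operatorname{CT}\,[\,W\Lambda\,B(\theta,\eta)\,].$$

Since $W\Lambda$ is antisymmetric, this constant term depends on $B$ only through $\operatorname{Alt}B$. By Lemma 7 and the Vandermonde determinant,

$$\operatorname{Alt}B=\Delta(\eta)=\operatorname{Alt}\prod_i(\eta_i-1)^{i-1}.$$

As $\eta_i-1=(1+\tau u_i)/u_i^2$, we obtain

$$Z_{p,s}(1)=\operatorname{CT}\left[\Lambda\prod_i\frac{(1+\tau u_i)^{p+i-1}}{u_i^{s+2i-2}}\right].$$

Insert (10) and take the constant term in each row of each determinant. The result is (4). ∎

## 7. Two consequences

**The product formula.** At $\tau=1$ and $s=p$, the right side of (4) is the sum of all $r\times r$ minors of the matrix $\big(\binom{p+i}{j-i}\big)_{0\le i<r,\ 0\le j\le p+2r-2}$. Krattenthaler [10, Theorems 1 and 11] evaluated this sum. Inserting his evaluation, exactly as [7] does, gives

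$$\sum_\alpha\psi_{(_p\alpha}=\begin{cases}\displaystyle\prod_{i=0}^{r-1}\frac{(3p+3i+1)!}{(3p+2i+1)!\,(p+2i)!}\prod_{i=0}^{(r-2)/2}(2p+2i+1)!\,(2i)!&r\text{ even},\\[3ex]\displaystyle2^p\prod_{i=1}^{r-1}\frac{(3p+3i+1)!}{(3p+2i+1)!\,(p+2i)!}\prod_{i=1}^{(r-1)/2}(2p+2i)!\,(2i-1)!&r\text{ odd}.\end{cases}$$

This is the form in which [7] establishes the conjecture of [13].

**The weighted sums.** For general $t$, the calculation of §6 holds with $\Lambda$ replaced by

$$\Lambda\prod_i\frac{1+tu_i}{1+u_i}=\sum_Lt^{\#\{j:\ L_j-j\text{ odd}\}}\det\big(u_i^{L_j-1}\big).$$

This expansion is the refined Littlewood identity [11, I.5, Example 8]. So $Z_{p,s}(t)$ is the right side of (4) with the extra weight $t^{\#\{j:\ L_j-j\text{ odd}\}}$. Taking $s=0$ and $t=\tau$ gives a path formula for both sides of Theorem 2.

## References

1. F. Aigner, *Fully packed loop configurations: polynomiality and nested arches*, arXiv:1702.07604.
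2. L. Cantini and A. Sportiello, *Proof of the Razumov–Stroganov conjecture*, J. Combin. Theory Ser. A 118 (2011), 1549–1574.
3. F. Caselli, C. Krattenthaler, B. Lass and P. Nadeau, *On the number of fully packed loop configurations with a fixed associated matching*, arXiv:math/0502392.
4. P. Di Francesco and P. Zinn-Justin, *Around the Razumov–Stroganov conjecture: proof of a multi-parameter sum rule*, Electron. J. Combin. 12 (2005), R6.
5. P. Di Francesco and P. Zinn-Justin, *Quantum Knizhnik–Zamolodchikov equation, totally symmetric self-complementary plane partitions and alternating sign matrices*, arXiv:math-ph/0703015.
6. T. Fonseca and P. Zinn-Justin, *On the doubly refined enumeration of alternating sign matrices and totally symmetric self-complementary plane partitions*, arXiv:0803.1595.
7. T. Fonseca and P. Zinn-Justin, *On some ground state components of the O(1) loop model*, arXiv:0901.1679.
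8. W. Fulton and J. Harris, *Representation Theory: A First Course*, Springer, 1991.
9. I. Gessel and X. Viennot, *Binomial determinants, paths, and hook length formulae*, Adv. Math. 58 (1985), 300–321.
10. C. Krattenthaler, *Determinant identities and a generalization of the number of totally symmetric self-complementary plane partitions*, Electron. J. Combin. 4 (1997), R27.
11. I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford University Press, 1995.
12. S. C. Milne, *A q-analog of the Gauss summation theorem for hypergeometric series in U(n)*, Adv. Math. 72 (1988), 59–131.
13. S. Mitra, B. Nienhuis, J. de Gier and M. T. Batchelor, *Exact expressions for correlations in the ground state of the dense O(1) loop model*, J. Stat. Mech. (2004), P09010.
14. V. Pasquier, *Quantum incompressibility and Razumov Stroganov type conjectures*, Ann. Henri Poincaré 7 (2006), 397–421.
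15. A. V. Razumov, Yu. G. Stroganov and P. Zinn-Justin, *Polynomial solutions of qKZ equation and ground state of XXZ spin chain at Δ = −1/2*, arXiv:0704.3542.
16. D. Romik, *Connectivity patterns in loop percolation I: the rationality phenomenon and constant term identities*, arXiv:1303.6341.
17. D. Zeilberger, *Proof of a conjecture of Philippe Di Francesco and Paul Zinn-Justin related to the qKZ equations and to Dave Robbins' two favorite numbers*, Personal Journal of Shalosh B. Ekhad and Doron Zeilberger, 2007.
18. J.-B. Zuber, *On the counting of fully packed loop configurations: some new conjectures*, Electron. J. Combin. 11 (2004), R13.
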